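\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\elem}{\varepsilon}

\begin{document}
\title[Matroids denser than a clique: a short proof]
{A short proof for matroids denser than a clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen and Nelson proved that a simple matroid of large rank $r$ with more
than $\binom{r+1}{2}$ elements has, as a minor, either a long line or a
nongraphic single-element extension of a large clique. We give a short proof.
The connectivity reduction at the centre of the original argument is replaced
by one induction on the rank, and the theory of tangles by one uncrossing
argument. The quadratic upper bound in the Growth-rate Theorem is no longer
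needed.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{clique} is a matroid isomorphic to the cycle matroid of a complete
graph. The rank-$r$ clique $M(K_{r+1})$ has $\binom{r+1}{2}$ elements, and no
simple graphic matroid of that rank has more. We give a short proof of the
following theorem of Geelen and Nelson \cite{gn}.

\begin{theorem}\label{main}
For all integers $n \ge 3$ and $\ell \ge 2$ there is an integer $r_0$ such
that every simple matroid of rank $r \ge r_0$ with more than $\binom{r+1}{2}$
elements has, as a minor, either $U_{2,\ell+2}$ or a nongraphic single-element
extension of $M(K_{n+1})$.
\end{theorem}

This is \cite[Theorem 9.2]{gn}; we use the numbering of the arXiv version
throughout. In \cite[Theorem 1.1]{gn} the range of the parameters is printed
as $n \ge 2$ and $\ell \ge 3$, but the case $n=2$ is false: the only
nongraphic single-element extension of $M(K_3)$ is $U_{2,4}$, so the binary
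projective geometries are counterexamples. Theorem~\ref{main} includes all the
other cases.

Let $\cM(n,\ell)$ be the class of matroids having none of the minors in
Theorem~\ref{main}, and let $\elem(M)$ be the number of points (rank-$1$
flats) of a matroid $M$. Our proof passes through the following statement,
which is implicit in \cite[Section 9]{gn}.

\begin{theorem}\label{connected}
For all integers $n \ge 3$ and $\ell \ge 2$ there is a positive integer
$\beta(n,\ell)$ such that, if $M \in \cM(n,\ell)$ is vertically $4$-connected
and $\elem(M) > \beta(n,\ell)\, r(M)$, then $\elem(M) - \elem(M/e) \le r(M)$
for every $e \in E(M)$.
\end{theorem}

Since $\binom{r+1}{2} - \binom{r}{2} = r$, one would like to apply this
repeatedly, contracting a counterexample to Theorem~\ref{main} until it has a
spanning clique. The obstacle is that contraction can destroy connectivity.
Geelen and Nelson deal with this by a general reduction
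\cite[Theorem 6.1]{gn}, whose proof involves several nested minimal choices,
a perturbation of the quadratic bound, and two separate analyses of
separations. It also relies on the quadratic upper bound in the Growth-rate
Theorem \cite{gkw}.

Our main observation is that no reduction is needed if
Theorem~\ref{connected} is used twice. We first use it to prove, by induction
on $r = r(M)$, that
\[
\elem(M) \le \sum_{i=3}^{r} \max(i,c)
\]
for all $M \in \cM(n,\ell)$ with $r \ge 3$, where $c$ is a constant. The
right-hand side exceeds $\binom{r+1}{2}$ by at most a constant, while its
convexity shows that a matroid that is not vertically $4$-connected falls
short of it by at least $r-c$. So \emph{every} counterexample of large rank is
vertically $4$-connected, and the obstacle disappears.

\subsection*{Earlier Work}

We prove Theorem~\ref{connected} in full, by a shortened form of the argument
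in \cite{gn}. The following ideas come from that paper: splitting a spike in
two, contracting a spike into the span of a restriction, and then contracting
a matching (Lemmas 7.1--7.3); finding a complete bipartite graph within a
parallel class (Lemma 5.1); and bounding the connectivity of a spike by $5$
(Lemma 9.1). Our `small' sets are modelled on the tangle of a clique minor, in
the sense of Robertson and Seymour \cite{gmx}, and the uncrossing step
descends from \cite[Lemma 8.4]{gn}, which is adapted from work of Geelen,
Gerards and Whittle. We save effort by treating four-point lines together with
spikes, by undoing a whole contraction in one Ramsey argument, and by linking
only once. As a result we need neither the tangle matroid nor the main tangle
lemma \cite[Lemma 8.5]{gn}.

The use of a bound that behaves well across small separations goes back to
Mader \cite{mader}. We do not recover \cite[Theorem 6.1]{gn}, which applies to
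every quadratically dense class. Among later results, Geelen, Nelson and Walsh
\cite{gnw} use tangles to bound the density of many other such classes, and
Kroeker and Lund \cite{kl} give a direct induction on the rank for
complex-representable matroids with no long line minor. We know of no earlier
proof of Theorem~\ref{main} other than the one in \cite{gn}.

\section{Preliminaries}

Our terminology follows Oxley \cite{oxley}, with one exception:
\emph{contracted elements are kept as loops}. Thus $M/C$ has ground set $E(M)$
and rank function $X \mapsto r_M(X \cup C) - r_M(C)$. This is harmless, since
the minors in Theorem~\ref{main} are simple. An \emph{extension} always means
a single-element extension, and $\cU(\ell)$ is the class of matroids without a
$U_{2,\ell+2}$-minor.

For $X,Y \subseteq E(M)$, let
$\sqcap_M(X,Y) = r_M(X) + r_M(Y) - r_M(X \cup Y)$. This is nondecreasing in
each argument. If it is zero, then $X$ and $Y$ are \emph{skew}, and
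$(M/Y)|X = M|X$. The function $\lambda_M(X) = \sqcap_M(X,E(M)-X)$ is
submodular and does not increase on passing to a minor, and
$\lambda_M(X) \le \lambda_{M/f}(X) + 1$ for each element $f$. We say that $M$
is \emph{vertically $4$-connected} if $E(M)$ has no partition into two
nonspanning sets $A,B$ with $\lambda_M(A) \le 2$.

We quote four results. The first two, also used in \cite{gn}, are due to Kung
\cite{kung} and to Geelen and Whittle \cite{gw} respectively; see \cite{nnr}
for another proof of the second.

\begin{theorem}\label{kung}
For each $\ell \ge 2$, every $M \in \cU(\ell)$ satisfies
$\elem(M) \le \ell^{r(M)}$.
\end{theorem}

\begin{theorem}\label{gw}
For all integers $k,\ell \ge 2$ there is a positive integer $\alpha(k,\ell)$
such that every $M \in \cU(\ell)$ with $\elem(M) > \alpha(k,\ell)\, r(M)$ has
an $M(K_{k+1})$-minor.
\end{theorem}

The third is the bipartite Ramsey theorem, which follows from \cite{kst}.

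\begin{theorem}\label{ramsey}
For all positive integers $s,k$ there is an integer $q = \rho(s,k) \ge s$ such
that every $k$-colouring of the edges of $K_{q,q}$ has a monochromatic
$K_{s,s}$-subgraph.
\end{theorem}

The last is Edmonds' Matroid Intersection Theorem \cite{edmonds}. It is well
known to be equivalent to Tutte's Linking Theorem, and we use it in that role.

\begin{theorem}\label{edmonds}
If $M_1$ and $M_2$ are matroids on a set $E$, then the largest size of a
common independent set is the minimum of $r_{M_1}(X) + r_{M_2}(E-X)$ over all
$X \subseteq E$.
\end{theorem}

All of our extensions of cliques will be obtained from the next lemma.

\begin{lemma}\label{spanning}
Let $k \ge n \ge 3$. A nongraphic matroid $M$ with a spanning
$M(K_{k+1})$-restriction has a nongraphic extension of $M(K_{n+1})$ as a
minor.
\end{lemma}
\begin{proof}
Call the elements of the clique \emph{edges}. As $M$ is nongraphic, some
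element $x$ is not spanned by any single edge. If $k=n$, then $x$ gives the
required extension. Suppose that $k > n$. Contracting an edge $f$ leaves a
spanning $M(K_k)$-restriction, so by induction it is enough to choose $f$ with
$M/f$ nongraphic.

If no two edges span $x$, then $\elem(M/f) > \binom{k}{2}$ for every edge $f$.
Otherwise $x$ is spanned by the edge set $Q$ of a $K_4$-subgraph. Since
$k \ge 4$, there is an edge $f \notin \cl_M(Q)$, and $Q \cup \{x\}$ has rank
$3$ and seven points in $M/f$. In both cases $M/f$ is nongraphic.
\end{proof}

\section{Spikes}

A \emph{spike} of $M$ with \emph{tip} $t$ is a union $S$ of triangles
$\{t,x_i,y_i\}$, for $1 \le i \le k$, such that $k \ge 3$ and
$\{x_1,\dotsc,x_k\}$ is a $k$-element circuit of $M/t$. The triangles then
span distinct lines, and $r_M(S) = k$. A set $S$ is a \emph{witness} of $M$ if
either $S$ is a spike of $M$, or $M|S$ is nongraphic and has rank $3$. Whether
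$S$ is a witness depends only on $M|S$.

\begin{lemma}\label{findwitness}
If $r(M) \ge 3$ and $\elem(M) - \elem(M/t) > r(M)$ for some element $t$, then
$M$ has a witness.
\end{lemma}
\begin{proof}
We may take $M$ to be simple. A line with at least four points, together with
any element not on it, is a witness. If there is no such line, then $t$ lies
in exactly $\elem(M) - \elem(M/t) - 1 \ge r(M)$ triangles. These give more
than $r(M/t)$ distinct points of $M/t$, and a circuit among these points gives
a spike.
\end{proof}

\begin{lemma}\label{split}
Let $S$ be a spike of $M$ with tip $t$, and let $f \in E(M) - \cl_M(\{t\})$.
\begin{enumerate}
\item $S$ is the union of two sets, each of which is a spike of $M/f$ or has
rank at most $2$ in $M/f$.
\item If $f \in S$ and $r_M(S) \ge 4$, then $M/f$ has a spike of rank
$r_M(S)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X = \{x_1,\dotsc,x_k\}$ be as in the definition, and let
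$M' = M/\{t,f\}$. For a circuit $X' \subseteq X$ of $M'$, let $S(X')$ be the
union of the triangles $\{t,x_i,y_i\}$ with $x_i \in X'$. This set has rank
$|X'|$ in $M/f$. If $|X'| \ge 3$, then $X'$ contains no loop of $M'$, so none
of these triangles spans $f$ in $M$. They are therefore triangles of $M/f$,
and $S(X')$ is a spike of $M/f$.

Since $X$ is a circuit of $M/t$, the matroid $M'|X$ has no coloops and has
corank at most $2$. Hence $X$ is a union of at most two circuits of $M'$;
indeed, a union of two distinct circuits already has corank $2$, so an element
outside it would be a coloop. This proves (1). If $f \in \{x_i,y_i\}$, then
$X - \{x_i\}$ is a circuit of $M'$, which proves (2).
\end{proof}

A rank-$3$ spike has seven points, so part (2) shows that every matroid with a
witness is nongraphic. Part (1) lets us keep a witness whenever we have a
choice of six elements to contract:

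\begin{lemma}\label{six}
If $M$ has a witness and $I$ is an independent set with $|I| \ge 6$, then
$M/f$ has a witness for some $f \in I$.
\end{lemma}
\begin{proof}
Let $S$ be a witness. If some $f \in I$ is not spanned by $S$, then $S$ is a
witness of $M/f$. Otherwise $r_M(S) \ge 6$, so $S$ is a spike; choose
$f \in I$ not spanned by its tip. As $r_{M/f}(S) \ge 5$, one of the two sets
in Lemma~\ref{split}(1) is a spike of $M/f$.
\end{proof}

\section{Complete Bipartite Graphs}

This section has two lemmas. The first finds a complete bipartite graph as a
restriction, and the second combines it with a witness.

\begin{lemma}\label{findbiclique}
Let $m \ge 1$, $\ell \ge 2$ and $q = \rho(m+5,\ell^6)$. Suppose that
$M \in \cU(\ell)$ and $C,K \subseteq E(M)$ satisfy $(M/C)|K \cong M(K_{2q})$
and $\sqcap_M(C,K) \le 5$. Then there is a set $R \subseteq K$ such that
$M|R = (M/C)|R \cong M(K_{m,m+5})$.
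\end{lemma}
\begin{proof}
Identify $K$ with the edge set of $K_{2q}$. Let $T$ be the edge set of a
spanning forest whose two components each have $q$ vertices, and let $Y$ be
the set of edges between the components. For each $y \in Y$, the set
$T \cup \{y\}$ is a basis of $(M/C)|K$, so in $M$ it is independent and skew
to $C$. Moreover, $r_M(K) \le r_{M/C}(K) + 5 = |T|+6$. Thus $(M/T)|Y$ is
loopless and has rank at most $6$, and by Theorem~\ref{kung} it has at most
$\ell^6$ parallel classes.

By Theorem~\ref{ramsey}, one of these classes contains the edge set $R$ of a
$K_{m,m+5}$-subgraph. For any $y \in R$ we have
$R \subseteq \cl_M(T \cup \{y\})$, so $R$ is skew to $C$.
\end{proof}

\begin{lemma}\label{usebiclique}
Let $m \ge 6$, let $S$ be a witness of a matroid $M$, and let
$R \subseteq E(M)$ satisfy $M|R \cong M(K_{m,m+5})$. Suppose that
$r_M(A) + r_M(B) \ge r(M)+3$ whenever $S \subseteq A$, $R \subseteq B$ and
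$A \cup B = E(M)$. Then $M$ has a nongraphic minor with a spanning
$M(K_m)$-restriction.
\end{lemma}
\begin{proof}
For every $X \subseteq E(M)$, the hypothesis gives
\[
r_{M/S}(X) + r_{M/R}(E(M)-X) \ge r(M) + 3 - r_M(S) - r_M(R).
\]
By Theorem~\ref{edmonds}, the matroids $M/S$ and $M/R$ have a common
independent set whose size is at least the right-hand side. This set is skew
to each of $S$ and $R$, so contracting it changes neither $M|S$ nor $M|R$. We
may therefore replace the hypothesis on $A$ and $B$ by the inequality
\begin{equation}\label{rankbound}
r(M) \le r_M(R) + r_M(S) - 3.
\end{equation}

Suppose that $R$ does not span $S$. Then $r_M(S) \ge 4$ by \eqref{rankbound},
so $S$ is a spike. Its tip is spanned by its other elements, so one of those,
say $f$, is not spanned by $R$. Contract $f$, and replace $S$ by the spike in
Lemma~\ref{split}(2). This preserves both $M|R$ and \eqref{rankbound}.
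Repeating this step while possible and then restricting to $R \cup S$, we
reach a matroid that has a witness and is spanned by $R$.

Let $U$ and $V$ be the sides of the underlying graph, with $|U| = m$ and
$|V| = m+5$. For each $u \in U$ in turn, contract an edge from $u$ to a vertex
of $V$ that has not yet been used. Then, for each of the five unused vertices
$v \in V$ in turn, contract an edge at $v$. At every step the available edges
form a star with at least six leaves in the contracted graph, so by
Lemma~\ref{six} we can choose the edge so as to keep a witness. The final
matroid is thus nongraphic. The final graph has $m$ vertices, and they are
pairwise adjacent because each contains a vertex of $U$ and a vertex of $V$.
This gives the spanning $M(K_m)$-restriction.
\end{proof}

\section{Vertical Connectivity}

To prove Theorem~\ref{connected}, we contract towards a clique minor for as
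long as some witness stays well connected to it. When this process stops, the
two lemmas of the last section apply.

\begin{proof}[Proof of Theorem~\ref{connected}]
Let $m = n+3$ and $q = \rho(m+5,\ell^6)$, and set
$\beta(n,\ell) = \alpha(2q+9,\ell)$. Suppose that $M$ is a counterexample,
with ground set $E$. By Theorem~\ref{gw} there are disjoint sets
$C,K \subseteq E$, with $C$ independent, such that $N = (M/C)|K$ is isomorphic
to $M(K_{2q+10})$. By Lemma~\ref{findwitness}, $M$ has a witness.

Call a set $Z \subseteq E$ \emph{small} if $K \cap Z$ does not span $N$. A
graph and its complement cannot both be disconnected, so for every
$Z \subseteq E$ one of $K \cap Z$ and $K-Z$ spans $N$, and the other has rank
$\lambda_N(K \cap Z)$ in $N$. Hence, for each $J \subseteq C$,
\begin{equation}\label{sides}
\lambda_{M/J}(Z) \ge
\begin{cases}
r_N(K \cap Z) & \text{if $Z$ is small,}\\
r_N(K - Z) & \text{otherwise.}
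\end{cases}
\end{equation}
Since $r(N) > 10$, it follows that
\begin{equation}\label{union}
\text{the union of two small sets with $\lambda_{M/J} \le 5$ is small.}
\end{equation}

For $J \subseteq C$, call a witness of $M/J$ \emph{linked} if
$\lambda_{M/J}(Z) \ge 3$ for every small set $Z$ containing it. If a small set
$Z$ contains a witness of $M$, then $Z$ and $E-Z$ both have rank at least $3$,
so $\lambda_M(Z) \ge 3$ by vertical $4$-connectivity. Thus $M$ has a linked
witness.

Choose a maximal set $J \subseteq C$ such that $M/J$ has a linked witness $S$.
We have no further use for the density or the connectivity of $M$, so we
replace $M$ and $C$ by $M/J$ and $C-J$. Now $S$ is a linked witness of $M$,
and $M/f$ has no linked witness for any $f \in C$.

\begin{claim}
There is a small set $Z$ with $C \subseteq Z$ and $\lambda_M(Z) \le 5$.
\end{claim}
\begin{proof}[Proof of claim]
If $|C| \le 1$ then $Z = C$ will do, so assume that $|C| \ge 2$.

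We first find a small set that contains $S$ and has $\lambda_M \le 5$. If
$r_M(S) = 3$, then $S$ is such a set. Otherwise $S$ is a spike. Choose
$f \in C$ not spanned by its tip, and write $S = S_1 \cup S_2$ as in
Lemma~\ref{split}(1). Each $S_i$ lies in a small set $Z_i$ with
$\lambda_{M/f}(Z_i) \le 2$: if $S_i$ is a spike of $M/f$ this holds because it
is not linked, and otherwise we take $Z_i = S_i$. By \eqref{union} the set
$Z_1 \cup Z_2$ is small, and
\[
\lambda_M(Z_1 \cup Z_2) \le \lambda_{M/f}(Z_1) + \lambda_{M/f}(Z_2) + 1 \le 5.
\]

Now let $Z$ be maximal among the small sets with $S \subseteq Z$ and
$\lambda_M(Z) \le 5$, and suppose that there is some $f \in C - Z$. As
$f \notin K$, adding $f$ to a small set keeps it small. So
$\lambda_M(Z \cup \{f\}) > \lambda_M(Z)$, which implies that
$f \notin \cl_M(Z)$. Therefore $S$ is a witness of $M/f$. It is not linked
there, so it lies in a small set $Z'$ with $\lambda_{M/f}(Z') \le 2$. Since
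$f$ is a loop of $M/f$, we may assume that $f \in Z'$. We have
$\lambda_M(Z') \le 3$, while $\lambda_M(Z \cap Z') \ge 3$ because $S$ is
linked in $M$. By submodularity,
\[
\lambda_M(Z \cup Z') \le \lambda_M(Z) + \lambda_M(Z') - \lambda_M(Z \cap Z')
\le 5.
\]
By \eqref{union} the set $Z \cup Z'$ is small, contrary to the maximality of
$Z$.
\end{proof}

By \eqref{sides} we have $r_N(K \cap Z) \le 5$, so the edges in $K \cap Z$
cover at most ten vertices of $K_{2q+10}$. Hence $K-Z$ contains the edge set
$K'$ of a $K_{2q}$-subgraph, and $\sqcap_M(C,K') \le \lambda_M(Z) \le 5$.
Lemma~\ref{findbiclique} gives a set $R \subseteq K'$ with
$M|R = N|R \cong M(K_{m,m+5})$.

It remains to check the hypothesis of Lemma~\ref{usebiclique}. Suppose that
$S \subseteq A$, $R \subseteq B$, $A \cup B = E$ and
$r_M(A) + r_M(B) \le r(M)+2$. By submodularity,
$r_M(R \cap A) \le r_M(A \cap B) \le 2$. Also $\lambda_M(A) \le 2$ and $S$ is
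linked, so $A$ is not small, and \eqref{sides} gives
$r_M(R-A) = r_N(R-A) \le 2$. Thus $r_M(R) \le 4$, whereas $r_M(R) = 2m+4$.

So the hypothesis holds. By Lemmas~\ref{usebiclique} and~\ref{spanning}, the
matroid $M$ has a nongraphic extension of $M(K_{n+1})$ as a minor, a
contradiction.
\end{proof}

\section{The main result}

We finish with Theorem~\ref{main}, restated with a value for $r_0$.

\begin{theorem}
Let $n \ge 3$ and $\ell \ge 2$ be integers, let $\beta = \beta(n,\ell)$, and
let $c = \max(3\beta,\ell^3,n)$. If $M \in \cM(n,\ell)$ and
$r(M) \ge 2\alpha(c^2,\ell)$, then $\elem(M) \le \binom{r(M)+1}{2}$.
\end{theorem}
\begin{proof}
Write $\cM = \cM(n,\ell)$. For $r \ge 3$, let
$g(r) = \sum_{i=3}^r \max(i,c)$. Then $g(3) = c$ and
\begin{equation}\label{gbounds}
\beta r \le c(r-2) \le g(r) \le \binom{r+1}{2} + \binom{c}{2}.
\end{equation}

\begin{claim}
Let $r \ge 3$. Every $M \in \cM$ of rank at most $r$ has $\elem(M) \le g(r)$.
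Moreover, if $r(M) = r \ge 4$ and $M$ is not vertically $4$-connected, then
$\elem(M) \le g(r-1) + c$.
\end{claim}
\begin{proof}[Proof of claim]
We use induction on $r$. Theorem~\ref{kung} gives the case $r=3$, so we may
assume that $r(M) = r \ge 4$. If $M$ is vertically $4$-connected, then by
Theorem~\ref{connected} either $\elem(M) \le \beta r \le g(r)$ or, for any
nonloop $e$,
\[
\elem(M) \le \elem(M/e) + r \le g(r-1) + r \le g(r).
\]
Otherwise $E(M)$ has a partition into nonspanning sets $A$ and $B$ with
$r_M(A) + r_M(B) \le r+2$. Since $r+2 \le 2(r-1)$, there are integers
$a \ge r_M(A)$ and $b \ge r_M(B)$ with $a,b \le r-1$ and $a+b = r+2$. Then
$a,b \ge 3$. The increments of $g$ are nondecreasing, so
\[
\elem(M) \le g(a) + g(b) \le g(3) + g(r-1) = c + g(r-1) \le g(r). \qedhere
\]
\end{proof}

Call a matroid $M$ \emph{dense} if $\elem(M) > \binom{r(M)+1}{2}$. Consider
any dense $M \in \cM$ of rank $r \ge c^2$. By \eqref{gbounds},
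\[
g(r-1) + c \le \binom{r}{2} + c^2 \le \binom{r+1}{2} < \elem(M),
\]
so the claim shows that $M$ is vertically $4$-connected. Also
$\elem(M) > \binom{r+1}{2} \ge \beta r$, so Theorem~\ref{connected} gives
$\elem(M/e) > \binom{r}{2}$ for every nonloop $e$. That is, contracting a
nonloop from a dense member of $\cM$ of rank at least $c^2$ leaves a dense
matroid.

Suppose now that $M \in \cM$ is dense and $r(M) \ge 2\alpha(c^2,\ell)$. Then
$\elem(M) > \alpha(c^2,\ell)\, r(M)$, so by Theorem~\ref{gw} there is an
independent set $C$ such that $M/C$ has a spanning $M(K_{c^2+1})$-restriction.
Contracting the elements of $C$ one at a time, we see that $M/C$ is dense, and
hence nongraphic. By Lemma~\ref{spanning}, this contradicts $M \in \cM$.
\end{proof}

\end{document}
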